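\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\floatstyle{boxed}\newfloat{Algorithm}{ht}{alg}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Tensor scaling, short lattice vectors, and the null cone}
\author{Claude}
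\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"urgisser, Garg, Oliveira, Walter and Wigderson proved that, in time polynomial in the input size and in $1/\eps$, one can either scale an integer tensor to have marginals $\eps$-close to uniform or conclude that it lies in the null cone. The hard step is a lower bound on the capacity, which they derive from the theorem of Hilbert and Mumford and from Schur--Weyl duality.

We prove the theorem without invariant theory or representation theory. If an integer tensor has a scaling of small norm, then short vectors in the associated lattices give bases in which a diagonal scaling contracts every nonzero entry. The only tools are a volume comparison and the Cauchy--Schwarz inequality. Scaling by rational shears also removes the need for a rounding analysis. We recover the iteration bound for the original alternating minimization algorithm as well, with a smaller constant.
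\end{abstract}

\section{Introduction and summary of results}

Scaling algorithms change the basis in one direction of a tensor at a time, with the aim of making all its marginals uniform. Their analysis rests on a dichotomy: either the norm of the tensor can be driven to zero, or it cannot even be made small. This paper gives an elementary reason for the dichotomy.

We use the setting of \cite{BGOWW}. The group $G=\SL_{n_1}(\C)\times\dots\times\SL_{n_d}(\C)$ acts on $V=\C^{n_0}\ot\C^{n_1}\ot\dots\ot\C^{n_d}$ by
\[
A\cdot X=(I\ot A_1\ot\dots\ot A_d)X .
\]
We use the same notation for tuples of arbitrary square matrices, and for one matrix acting on a specified factor. Put $N=n_1\cdots n_d$ and $n=n_0N$. The elements of $G\cdot X$ are the \emph{scalings} of $X$. With $\norm{\cdot}$ the Euclidean norm, the \emph{capacity} of $X$ is
\[
\capac(X)=\inf_{A\in G}\norm{A\cdot X}^2,
\]
and the \emph{null cone} is the set of tensors of capacity zero.

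For $Y\ne0$ and $1\le i\le d$, let $Y_{(i)}$ be the matrix whose $n_i$ rows are the slices of $Y$ in direction $i$. The $i$th \emph{marginal} $\rho_i=Y_{(i)}Y_{(i)}^\dagger/\norm Y^2$ is positive semidefinite of trace one. A matrix $M$ acting on factor $i$ replaces $Y_{(i)}$ by $MY_{(i)}$, so
\begin{equation}\label{eq:marginal}
\norm{M\cdot Y}^2=\tr(M\rho_iM^\dagger)\,\norm Y^2 .
\end{equation}
The goal is to find a scaling with a small value of
\[
\ds(Y)=\sum_{i=1}^d\norm{\rho_i-I/n_i}_F^2 .
\]
The input $X$ has integer entries of bit size at most $b$, that is, of absolute value less than $2^b$. Hence
\begin{equation}\label{eq:start}
N\norm X^2<(n2^b)^2 .
\end{equation}
A factor with $i\ge1$ and $n_i=1$ affects neither $G$ nor $\ds$. When discussing running times we assume that such factors have been deleted.

\subsection{Invariant theory and the geometry of numbers}

Alternating minimization for tensors was proposed in \cite{VDM} and analyzed in \cite{BGOWW}, following the analyses of matrix scaling \cite{LSW} and operator scaling \cite{Gur,GGOW}; see the survey \cite{GO}. The central estimate in \cite{BGOWW} is that $\capac(X)\ge N^{-2}$ for integer $X$ outside the null cone. Its proof has three parts. By the theorem of Hilbert and Mumford, some homogeneous invariant polynomial of positive degree is nonzero at $X$. By Schur--Weyl duality, it can be taken from an explicit family with integer coefficients. Finally, the members of this family are bounded in terms of the norm. A second proof in \cite{BGOWW} uses Cayley's Omega process and Derksen's degree bound. The extensions in \cite{BFG18,BFG19} also evaluate invariants or highest weight vectors, and capacity bounds for integer inputs remain an ingredient of recent algorithms \cite{DSW}.

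Closely related estimates appear in Arakelov geometry as lower bounds on heights of semistable points. Chen \cite{Chen} and Maculan \cite{Mac} obtain explicit ones through invariant theory. For $n_0=1$, Maculan's bound implies $\capac(X)\ge\prod_i(n_i!)^{-1/n_i}$. This is slightly stronger than the bound $1/N$ proved below, so we claim no novelty for the constant.

The closest antecedent of our method is the work of Soul\'e \cite{Sou}, who uses the successive minima of a lattice as weights in the stability criterion for Chow points. Combining reduction theory with the integrality of points in an orbit is older still; see \cite{BHC}. We are not aware of an earlier use of these ideas in the analysis of scaling algorithms.

\subsection{Our results}

\paragraph{Technical results.}
We give a new proof of the following statement.

\begin{theorem}[Main theorem of \cite{BGOWW}]\label{thm:main}
Given $\eps>0$ and a tensor $X\in V$ with integer entries of bit size at most $b$, a deterministic algorithm running in time $\poly(n,b,1/\eps)$ either correctly reports that $X$ is in the null cone or finds $Y\in G\cdot X$ with $\ds(Y)<\eps$.
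\end{theorem}

Time is measured in bit operations. The algorithm returns a rational $A\in G$ and the exact tensor $Y=A\cdot X$.

The shortest proof uses an algorithm whose steps are shears. We also prove the theorem for the algorithm of \cite{BGOWW} itself (Algorithm~\ref{alg:alt} below), in the following quantitative form.

\begin{theorem}\label{thm:alt}
Let $X\ne0$ be as in Theorem~\ref{thm:main}, let $\ell=\min_{i\ge1}n_i$, and let $0<\eps\le d/\max_{i\ge1}n_i^2$. Put
\[
T_0=\frac{8\ln2}{\ell\eps}\,d\,(b+\log_2n).
\]
\begin{enumerate}
\item[(a)] With $T\ge T_0$ iterations, Algorithm~\ref{alg:alt} either correctly reports that $X$ is in the null cone or outputs $Y\in G\cdot X$ with $\ds(Y)<\eps$.
\item[(b)] With $T\ge2T_0$ iterations, a rounded version has the same guarantee and uses $\poly(n,b,1/\eps,T)$ bit operations.
\end{enumerate}
\end{theorem}

The constant in \cite[Section 3.1]{BGOWW} is $18\ln2$, so both parts are within the bound stated there.

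\paragraph{Conceptual contribution.}
Earlier proofs start from a tensor outside the null cone and need a polynomial that witnesses this. We start from one scaling of small norm and construct a sequence of scalings that tends to zero. This verifies the definition of the null cone directly, so no characterization of the null cone is needed.

\subsection{Plan of the paper}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:alt}, which is not needed for that proof, establishes Theorem~\ref{thm:alt}. Section~\ref{sec:conclusion} states two questions.

\section{Short lattice vectors and tensor scaling}\label{sec:main}

\subsection{The scaling algorithm}

We may assume $\eps\le1$. Let $q$ be the least positive integer with $q^2\eps\ge16n^2$. A \emph{shear} is a matrix
\[
M=I\pm\frac1q\,uv^T,\qquad (u,v)=(e_j,e_k)\quad\text{or}\quad(u,v)=(e_j+e_k,\;e_j-e_k),\qquad j\ne k,
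\]
acting on one of the factors $1,\dots,d$. Since $v^Tu=0$, its determinant is exactly one. There are at most $4\sum_{i\ge1}n_i^2\le4n^2$ shears. Reducing a norm by shears is an old idea in eigenvalue computation \cite{Ebe}.

\begin{Algorithm}
\textbf{Input}: An integer tensor $X\in V$ and $0<\eps\le1$.

\textbf{Output}: A scaling $Y$ of $X$ with $\ds(Y)<\eps$, or the report that $X$ is in the null cone.

\textbf{Algorithm}:
\begin{enumerate}
\item Set $Y\leftarrow X$.
\item While $\norm Y^2\ge1/N$:
\begin{itemize}
\item If $\ds(Y)<\eps$, output $Y$ and stop.
\item Otherwise set $Y\leftarrow M\cdot Y$, where $M$ is a shear minimizing $\norm{M\cdot Y}$.
\end{itemize}
\item Report that $X$ is in the null cone.
\end{enumerate}
\caption{Scaling by shears}\label{alg:shear}
\end{Algorithm}

\subsection{Analysis sketch}

As in \cite{BGOWW}, the potential is $\norm Y^2$. It starts below the bound \eqref{eq:start}, and each update reduces it by a definite factor (Lemma~\ref{lem:shear}). What remains is to justify the report made when it falls below $1/N$ (Proposition~\ref{prop:capacity}).

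For this, view $X$ as a multilinear form. Its values on integer vectors are integers, so any value smaller than one in absolute value is zero. A scaling of small norm therefore forces $X$ to vanish on all tuples of integer vectors that are short in the corresponding metrics. Minkowski's theorem supplies enough short vectors for these zeros to put $X$ in the null cone.

\subsection{Capacity bound from short lattice vectors}

The following is a weak form of Minkowski's second theorem for the Euclidean ball \cite[Chapter VIII]{Cas}. We include the classical proof.

\begin{lemma}[Minkowski]\label{lem:minkowski}
Every lattice $L\subset\R^m$ of covolume one contains linearly independent vectors $c_1,\dots,c_m$ with $\prod_k\norm{c_k}\le m^{m/2}$.
\end{lemma}

\begin{proof}
Let $c_k$ be a shortest vector of $L$ outside the span of $c_1,\dots,c_{k-1}$, and let $r_k=\norm{c_k}$. Then $r_1\le\dots\le r_m$. Choose orthonormal coordinates in which $c_1,\dots,c_k$ span the first $k$ coordinate directions, for every $k$. Consider the box
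\[
Q=\{x\in\R^m:\ |x_k|<r_k/\sqrt m\text{ for all }k\}.
\]
It contains no nonzero $x\in L$. Indeed, if $x_k$ were the last nonzero coordinate of such an $x$, the choice of $c_k$ would give $\norm x\ge r_k$, whereas $\norm x^2<\sum_{j\le k}r_j^2/m\le r_k^2$.

So no two distinct points of $\frac12Q$ are congruent modulo $L$. Reduction modulo $L$ thus places $\frac12Q$ without overlap in a fundamental cell, and $\prod_k(r_k/\sqrt m)=\operatorname{vol}(\frac12Q)\le1$.
\end{proof}

\begin{proposition}\label{prop:capacity}
Let $X\in V$ have integer entries. If $\norm{A\cdot X}^2<1/N$ for some $A\in G$ with real entries, then $X$ is in the null cone.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:minkowski} to the lattice generated by the rows of $A_i^{-1}$. This gives a nonsingular integer matrix $B_i$ such that the lengths $r_{i,1},\dots,r_{i,n_i}$ of the rows of $B_iA_i^{-1}$ have geometric mean $\bar r_i\le\sqrt{n_i}$.

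The tensor $Z=B\cdot X$ has integer entries, and it equals $(BA^{-1})\cdot(A\cdot X)$. Each entry of $Z$ is therefore the inner product of $A\cdot X$ with the tensor product of $e_{j_0}$ and one row from each $B_iA_i^{-1}$. By Cauchy--Schwarz, every \emph{nonzero} entry satisfies
\begin{equation}\label{eq:key}
1\le|Z_{j_0,j_1,\dots,j_d}|\le\norm{A\cdot X}\prod_{i=1}^dr_{i,j_i}.
\end{equation}
Let $D_i=\diag(\bar r_i/r_{i,1},\dots,\bar r_i/r_{i,n_i})$, which has determinant one. By \eqref{eq:key}, the tuple $D$ multiplies each nonzero entry of $Z$ by
\[
\prod_{i=1}^d\frac{\bar r_i}{r_{i,j_i}}\le\sqrt N\,\norm{A\cdot X}<1 .
\]
Hence $D^k\cdot Z\to0$ as $k\to\infty$. The tuples $B^{-1}D^kB$ lie in $G$, and $(B^{-1}D^kB)\cdot X=B^{-1}\cdot(D^k\cdot Z)\to0$.
\end{proof}

The matrices $B_i$ occur only in this proof. The algorithm never has to find short lattice vectors.

\subsection{Analysis of the algorithm}

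\begin{lemma}\label{lem:shear}
If $Y\ne0$ is real and $\ds(Y)\ge\eps$, then some shear $M$ satisfies $\norm{M\cdot Y}^2\le(1-4/q^2)\norm Y^2$.
\end{lemma}

\begin{proof}
As $(u,v)$ ranges over the pairs defining shears, $v^T\rho_iu$ ranges over the off-diagonal entries of the real symmetric matrix $\rho_i$ and the differences of its diagonal entries. Suppose that all these numbers, for all $i$, were less than $4/q$ in absolute value. Since $1/n_i$ is the average diagonal entry of $\rho_i$, the same would hold for every entry of $\rho_i-I/n_i$. Then $\ds(Y)<16\sum_{i\ge1}n_i^2/q^2\le16n^2/q^2\le\eps$, a contradiction.

So $|v^T\rho_iu|\ge4/q$ for some $i,u,v$. Choose the sign in $M$ opposite to that of $v^T\rho_iu$. Using \eqref{eq:marginal}, $\norm u^2\le2$ and $v^T\rho_iv\le\norm v^2\le2$, we get
\[
\frac{\norm{M\cdot Y}^2}{\norm Y^2}
=1-\frac2q\,|v^T\rho_iu|+\frac1{q^2}\,\norm u^2\,v^T\rho_iv
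\le1-\frac8{q^2}+\frac4{q^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout Algorithm~\ref{alg:shear} we have $Y=A\cdot X$, where $A\in G$ is the rational product of the shears used so far. An output in step~2 is therefore correct, and a report in step~3 is correct by Proposition~\ref{prop:capacity}.

After $t$ updates, \eqref{eq:start} and Lemma~\ref{lem:shear} give $N\norm Y^2<(n2^b)^2e^{-4t/q^2}$. So the number of updates is at most
\[
\Bigl\lceil\tfrac12q^2\ln(n2^b)\Bigr\rceil=O\bigl(n^2(b+\log n)/\eps\bigr).
\]
After $t$ updates, $q^tY$ is an integer tensor of norm at most $q^t\norm X$, and each $q^tA_i$ is an integer matrix of operator norm at most $(q+2)^t$. Each iteration thus performs $\poly(n)$ exact operations on rational numbers with $\poly(n,b,1/\eps)$ bits.
\end{proof}

\begin{remark}[Complex scalings]
Only real scalings were needed above, but the argument gives $\capac(X)\ge1/N$ over the full complex group, for all $X$ with Gaussian integer entries outside the null cone. In Lemma~\ref{lem:minkowski}, take for $L\subset\C^m$ the Gaussian integer span of the rows of a matrix of determinant one. Use complex spans and unitary coordinates, and replace $Q$ by the ellipsoid $\sum_k|x_k|^2/r_k^2<1$. It again contains no nonzero lattice vector, so $(\pi/4)^m\prod_kr_k^2/m!\le1$. For $m\ge2$, the geometric mean of the $r_k^2$ is then at most $\frac4\pi(m!)^{1/m}\le\frac2\pi(m+1)\le m$, and for $m=1$ it equals one. The proof of Proposition~\ref{prop:capacity} is unchanged, because nonzero Gaussian integers have modulus at least one.
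\end{remark}

\section{Alternating minimization}\label{sec:alt}

The algorithm of \cite{BGOWW} makes one marginal exactly uniform at each step. We recall it as Algorithm~\ref{alg:alt}.

\begin{Algorithm}
\textbf{Input}: A nonzero integer tensor $X\in V$, a number $\eps>0$, and an integer $T$.

\textbf{Algorithm}:
\begin{enumerate}
\item If $X$ has a singular marginal, report that it is in the null cone and stop. Otherwise set $Y\leftarrow X$.
\item Repeat $T$ times:
\begin{itemize}
\item Choose $i$ maximizing $\norm{\rho_i-I/n_i}_F^2$. If the maximum is below $\eps/d$, output $Y$ and stop.
\item Otherwise set $Y\leftarrow S\cdot Y$, where $S=\det(\rho_i)^{1/(2n_i)}\rho_i^{-1/2}$ acts on factor $i$.
\end{itemize}
\item Report that $X$ is in the null cone.
\end{enumerate}
\caption{Alternating minimization \cite{BGOWW}}\label{alg:alt}
\end{Algorithm}

Progress is measured by a robust AM--GM inequality of the kind used in \cite{LSW,BGOWW}.

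\begin{lemma}\label{lem:amgm}
If $\rho$ is a positive definite $m\times m$ matrix of trace one, then
\[
\ln\det(m\rho)\le-\tfrac14\min\{1,\;m^2\norm{\rho-I/m}_F^2\}.
\]
\end{lemma}

\begin{proof}
The function $x-1-\ln x=\int_1^x\frac{s-1}s\,ds$ is at least $(x-1)^2/4$ on $(0,2]$ and increases for $x\ge2$. So it is at least $\frac14\min\{1,(x-1)^2\}$ for all $x>0$. Sum this over the eigenvalues $x_j$ of $m\rho$, which satisfy $\sum_j(x_j-1)=0$ and $\sum_j(x_j-1)^2=m^2\norm{\rho-I/m}_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}(a)]
Suppose that a marginal $\rho_i$ of $X$ is singular. Then the columns of $X_{(i)}$ lie in a hyperplane. The map equal to $s$ on that hyperplane and to $s^{1-n_i}$ on its orthogonal complement has determinant one and sends $X$ to $sX$. Letting $s\to0$ shows that step~1 is correct.

Otherwise all marginals remain nonsingular, since scaling preserves the rank of each $Y_{(i)}$. Each $S$ is real with determinant one, so an output in step~2 is correct. Consider an update, and write $m=n_i$ and $\rho=\rho_i$. We have $\norm{\rho-I/m}_F^2\ge\eps/d$ and $m^2\eps/d\le1$. By \eqref{eq:marginal} and Lemma~\ref{lem:amgm},
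\begin{equation}\label{eq:progress}
\norm{S\cdot Y}^2=\det(m\rho)^{1/m}\norm Y^2\le e^{-m\eps/(4d)}\norm Y^2 .
\end{equation}
If step~3 is reached, then \eqref{eq:start} gives $N\norm Y^2<(n2^b)^2e^{-T\ell\eps/(4d)}\le1$, and Proposition~\ref{prop:capacity} shows that the report is correct.
\end{proof}

\paragraph{Analysis of bit complexity.}
Truncation is sketched in \cite{BGOWW}. The version below stays exactly in the orbit.

\begin{proof}[Proof of Theorem~\ref{thm:alt}(b)]
We maintain a rational $Y=A\cdot X$, with $A\in G$ rational and $\norm Y\le\norm X$. Before an update, test the rational inequality $\det(m\rho)(N\norm Y^2)^m<1$. It says that $N\norm{S\cdot Y}^2<1$, so if it holds we report the null cone, correctly by Proposition~\ref{prop:capacity}. Otherwise $\det\rho\ge1/K$, where $K=(mn^24^b)^m$. The eigenvalues of $\rho$ then lie in $[1/K,1]$, and $S$ and $S^{-1}$ have operator norm at most $\sqrt K$.

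Multiplying $S$ on the left by a rotation affects neither these bounds nor \eqref{eq:progress}. To avoid matrix square roots we may therefore take $S=\det(\rho)^{1/(2m)}\Delta^{-1/2}U^{-1}$, where $\rho=U\Delta U^T$ is found by Gaussian elimination, with $U$ unit lower triangular and $\Delta$ diagonal. The entries of this $S$ are rational multiples of $2m$th roots of rational numbers, so bisection approximates them in polynomial time.

Put $\eta=\eps/(48d)\le1/48$ and $p=\lceil\log_2(m\sqrt K/\eta)\rceil$. Compute a matrix $S'$ whose entries are integer multiples of $2^{-p}$ within $2^{-p}$ of those of $S$. Then $S'=(I+E)S$ with $\norm E_{\mathrm{op}}\le\eta$, and so $|\det S'|\ge(1-\eta)^m$. Divide the first row of $S'$ by $\det S'$ to obtain $S''\in\SL_m(\Q)$, and update $Y$ by $S''$. Since
\[
\norm{S''\cdot Y}\le(1-\eta)^{-m}(1+\eta)\norm{S\cdot Y}\le e^{3m\eta}\norm{S\cdot Y},
\]
inequality \eqref{eq:progress} gives $\norm{S''\cdot Y}^2\le e^{-m\eps/(8d)}\norm Y^2$. The proof of (a) now applies with $2T_0$ in place of $T_0$.

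Finally, $S''$ has a common denominator and numerators with $\poly(n,b,\log(1/\eps))$ bits, and this bound does not depend on the iteration. So the bit lengths of $A$ and $Y$ grow at most linearly with the number of updates.
\end{proof}

Replacing $\eps$ by $\min\{\eps,d/\max_{i\ge1}n_i^2\}$ in part (b) gives Theorem~\ref{thm:main} for this algorithm as well.

\section{Conclusion and open problems}\label{sec:conclusion}

The capacity bound behind tensor scaling follows from Minkowski's theorem and the fact that a nonzero integer has absolute value at least one. Our argument does not improve the dependence on $\eps$, and so it does not give a polynomial-time test for the null cone. It suggests two questions.
\begin{enumerate}
\item By Proposition~\ref{prop:capacity}, a rational $A\in G$ with $\norm{A\cdot X}^2<1/N$ is an easily checked certificate that $X$ is in the null cone. For which integer tensors is there such a certificate of polynomial bit size?
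\item Can short lattice vectors also replace the highest weight vectors used in \cite{BFG18} for scaling to nonuniform marginals?
\end{enumerate}

\begin{thebibliography}{BGOWW18}

\bibitem[BFG+18]{BFG18}
P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter, and A.~Wigderson.
Efficient algorithms for tensor scaling, quantum marginals, and moment polytopes.
In \emph{FOCS 2018}, 883--897. arXiv:1804.04739.

\bibitem[BFG+19]{BFG19}
P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter, and A.~Wigderson.
Towards a theory of non-commutative optimization: geodesic first and second order methods for moment maps and polytopes.
In \emph{FOCS 2019}, 845--861. arXiv:1910.12375.

\bibitem[BGOWW18]{BGOWW}
P.~B\"urgisser, A.~Garg, R.~Oliveira, M.~Walter, and A.~Wigderson.
Alternating minimization, scaling algorithms, and the null-cone problem from invariant theory.
In \emph{ITCS 2018}. arXiv:1711.08039.

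\bibitem[BHC62]{BHC}
A.~Borel and Harish-Chandra.
Arithmetic subgroups of algebraic groups.
\emph{Ann. of Math.} 75 (1962), 485--535.

\bibitem[Cas59]{Cas}
J.~W.~S. Cassels.
\emph{An Introduction to the Geometry of Numbers}. Springer, 1959.

\bibitem[Che09]{Chen}
H.~Chen.
Maximal slope of tensor product of Hermitian vector bundles.
\emph{J. Algebraic Geom.} 18 (2009), 575--603.

\bibitem[DSW26]{DSW}
M.~L. Do\u{g}an, K.~Sakabe, and M.~Walter.
Convex optimization on moment polytopes: Hadamard mirror descent and efficient algorithms for quantum functionals and other tensor parameters.
arXiv:2609.06633, 2026.

\bibitem[Ebe62]{Ebe}
P.~J. Eberlein.
A Jacobi-like method for the automatic computation of eigenvalues and eigenvectors of an arbitrary matrix.
\emph{J. Soc. Indust. Appl. Math.} 10 (1962), 74--88.

\bibitem[GGOW15]{GGOW}
A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson.
Operator scaling: theory and applications.
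arXiv:1511.03730, 2015.

\bibitem[GO18]{GO}
A.~Garg and R.~Oliveira.
Recent progress on scaling algorithms and applications.
arXiv:1808.09669, 2018.

\bibitem[Gur04]{Gur}
L.~Gurvits.
Classical complexity and quantum entanglement.
\emph{J. Comput. System Sci.} 69 (2004), 448--484.

\bibitem[LSW00]{LSW}
N.~Linial, A.~Samorodnitsky, and A.~Wigderson.
A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents.
\emph{Combinatorica} 20 (2000), 545--568.

\bibitem[Mac14]{Mac}
M.~Maculan.
Height on GIT quotients and Kempf--Ness theory.
arXiv:1411.6786, 2014.

\bibitem[Sou95]{Sou}
C.~Soul\'e.
Successive minima on arithmetic varieties.
\emph{Compositio Math.} 96 (1995), 85--98.

\bibitem[VDM03]{VDM}
F.~Verstraete, J.~Dehaene, and B.~De~Moor.
Normal forms and entanglement measures for multipartite quantum states.
\emph{Phys. Rev. A} 68 (2003), 012103.

\end{thebibliography}
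\end{document}
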